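\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Modular equalities at primes of good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
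We prove that the multiplicity $e_p(\A)$ of an order $p$ monodromy
eigenvalue on the first homology of the Milnor fiber equals the
Aomoto--Betti number $\beta_p(\A)$, for every complex arrangement $\A$ with
good, unramified reduction at the odd prime $p$. Neither the number of
hyperplanes nor the multiplicities of the flats are restricted. For these
arrangements, this establishes the equality $e_3=\beta_3$ conjectured by
Papadima and Suciu. We deduce it from a Castelnuovo--de Franchis theorem with
$\FF_p$ coefficients: in the presence of good reduction, a class which is
resonant modulo $p$ comes from a pencil of complex plane curves. We also
obtain modular equalities for non-diagonal local systems of order $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{The monodromy problem}
Let $\A$ be a central arrangement of $n$ hyperplanes $H=\{f_H=0\}$ in $\C^l$.
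We assume throughout that its rank is at least $3$. Denote by $M$ its
complement, and by $U=\PP(M)$ its projective complement. The Milnor fiber
$F=\{\prod f_H=1\}$ is a cyclic $n$-fold cover of $U$, and the monodromy acts
on $H_1(F,\Q)$ with characteristic polynomial
\[
\Delta_\A(t)=(t-1)^{n-1}\prod_{1<d\mid n}\Phi_d(t)^{e_d(\A)},
\]
where the $\Phi_d$ are the cyclotomic polynomials. A long-standing problem
asks for a formula giving the exponents $e_d(\A)$ in terms of the
intersection lattice. Xie, Yu and Zheng \cite{XYZ} recently showed that
$e_d(\A)=0$ for $d\ge 6$.

\subsection{The modular bound}
Let $p$ be a prime, and let $\lambda=(\lambda_H)$ be a non-zero element of
$H^1(M,\FF_p)=\FF_p^\A$. Let $\C_\lambda$ be the rank one local system with
monodromy $\exp(2\pi\sqrt{-1}\,\lambda_H/p)$ around $H$. Put
\[
\begin{gathered}
Z(\lambda)=\{\mu\in H^1(M,\FF_p)\mid \lambda\cup\mu=0\},\\
\beta(\lambda)=\dim Z(\lambda)-1,\qquad e(\lambda)=\dim H^1(M,\C_\lambda).
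\end{gathered}
\]
By \cite{OS}, the space $Z(\lambda)$ depends only on the flats of rank $2$.
For the diagonal class $\sigma_p=(1,\dots,1)$ we have $e(\sigma_p)=e_p(\A)$,
while $\beta(\sigma_p)$ is the Aomoto--Betti number $\beta_p(\A)$. The
modular bound of Cohen--Orlik \cite{CO} and Papadima--Suciu \cite{PS10} reads
\begin{equation}\label{eq:bound}
e(\lambda)\le\beta(\lambda).
\end{equation}

Papadima and Suciu \cite{PS17} conjectured, among other things, that
$e_2(\A)=\beta_2(\A)$ and $e_3(\A)=\beta_3(\A)$. They proved the second
equality when no rank $2$ flat has multiplicity $3r$ with $r>1$; see also
Libgober \cite{Li}. M\u acinic, Papadima and Popescu \cite{MPP} proved that
$e_p(\A)=\beta_p(\A)$ for all complex reflection arrangements and all $p$.
Yoshinaga \cite{Y} then found a counterexample for $p=2$. The equality
$e_3=\beta_3$ remains a conjecture.

The difficulty lies in producing complex cohomology from a solution of linear
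equations over $\FF_p$. In \cite{PS17} and \cite{MPP} this is done by
exhibiting a multinet in the sense of \cite{FY}, with the help of the
restriction on multiplicities in the first case, and of the Shephard--Todd
classification in the second. We use an arithmetic hypothesis instead.

\subsection{Good reduction}
We identify a flat $P$ with the set of hyperplanes containing it. Its
cardinality is the multiplicity $m_P$, and we write
$\lambda_P=\sum_{H\in P}\lambda_H$.

\begin{definition}\label{def:good}
The pair $(\A,\lambda)$ has \emph{good reduction} if the coordinates and the
forms $f_H$ can be chosen so that the following hold.
\begin{enumerate}
\item\label{g1} The coefficients of the $f_H$ lie in a discrete valuation
ring $R\subset\C$ whose maximal ideal is $pR$.
\item\label{g2} The reductions of the $f_H$ modulo $p$ are pairwise linearly
independent, and so define an arrangement $\overline\A$ over $R/pR$.
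\item\label{g3} Each rank $2$ flat $P$ of $\overline\A$ with $\lambda_P=0$ is
also a rank $2$ flat of $\A$.
\end{enumerate}
We say that $\A$ has \emph{good reduction at $p$} if $(\A,\sigma_p)$ has good
reduction.
\end{definition}

For an arrangement over a number field, good reduction at $p$ holds as soon
as there is one unramified prime above $p$ modulo which the hyperplanes stay
distinct and acquire no new rank $2$ flat of multiplicity divisible by $p$.
If the reduction preserves all flats of rank $2$, then \eqref{g3} holds for
every $\lambda$.

\begin{theorem}\label{thm:a}
If $\A$ has good reduction at the odd prime $p$, then
\[
e_p(\A)=\beta_p(\A).
\]
This number is at most $1$ for $p=3$, at most $3$ for $p=5$, and zero for
$p>5$.
\end{theorem}

\subsection{Modular resonance and complex pencils}
In characteristic zero, resonance is explained by pencils
\cite{Ar,FY}. This is a logarithmic form of the Castelnuovo--de Franchis
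theorem, in the cohomological version of Catanese \cite{Ca}. In positive
characteristic there are further resonant classes, found by Matei and Suciu
\cite{MS} and by Falk \cite{Fa}. Our second result shows that, in the
presence of good reduction, all resonant classes come from complex pencils.

Let $l=3$, and let $\Pi\colon\PP^2\dashrightarrow\PP^1$ be a pencil whose
general member is irreducible and whose base points lie outside $U$. Call a
member \emph{special} if its equation has the form
$g^p\prod_H f_H^{r_H}$, with $g$ an arbitrary homogeneous polynomial. Assign
to the special members weights $c_x\in\FF_p$ adding up to zero. Give the
weight $r_Hc_x$ to a line $H$ of the member $x$, and the weight $0$ to the
remaining lines of $\A$. The vectors obtained in this way form a subspace
$V(\Pi)\subseteq\FF_p^\A$.

\begin{theorem}\label{thm:b}
Let $l=3$ and let $p$ be odd. If $(\A,\lambda)$ has good reduction and
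$\beta(\lambda)>0$, then $Z(\lambda)=V(\Pi)$ for a pencil $\Pi$ of complex
plane curves with exactly $\beta(\lambda)+2$ special members.
\end{theorem}

In particular, by \eqref{eq:bound}, a character of order $p$ in the first
characteristic variety is induced by a pencil, whenever the corresponding
pair has good reduction. Theorem \ref{thm:b} also leads to the following
extension of the equality in Theorem \ref{thm:a}.

\begin{theorem}\label{thm:c}
Let $p$ be odd. Assume that $(\A,\lambda)$ has good reduction and that
$\lambda_H\ne0$ for all $H$. If $p=3$, assume also that $\lambda_P\ne0$ for
all rank $2$ flats of multiplicity $5$. Then $e(\lambda)=\beta(\lambda)\le3$.
\end{theorem}

\subsection{The method and its limits}
In Section \ref{sec:charp} we turn a resonant class into a fibration in
characteristic $p$. We use local liftings of Frobenius, as Deligne and
Illusie do in \cite{DI}. The step which removes the base points is a variant
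of the Bogomolov--Sommese theorem for liftable surfaces; compare Langer
\cite{La}.

The passage to characteristic zero takes place in Section \ref{sec:lift}.
Since $p$-th powers lift canonically modulo $p^2$, so do the fibration and
its special fibers. For odd $p$, this precision is enough to find a curve of
positive genus in the reduction of a cyclic $p$-fold cover. The curve comes
from the classical degeneration of a Kummer equation to an Artin--Schreier
equation \cite{SOS,Ray}. Its cohomology survives on the generic fiber, where
Hodge theory produces the complex pencil. The modular equalities follow in
Section \ref{sec:eq}, with the aid of an inequality from \cite{XYZ}.

We do not prove the conjecture $e_3=\beta_3$ in full, and we make no claim
for $p=2$. Good reduction is a genuine restriction: Theorem \ref{thm:b}
becomes false if $R$ is allowed to be ramified (Example \ref{ex:maclane}).

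\section{Models and fibrations}\label{sec:model}

We first set up the surfaces on which the proofs take place. From here to the
end of \S\ref{ss:small}, $p$ is odd, $(\A,\lambda)$ has good reduction, and
$\beta(\lambda)>0$.

\subsection{Reduction to lines}
Let $\Lambda=H^1(U,\FF_p)$ be the space of vectors in $\FF_p^\A$ with
coordinate sum zero. The Orlik--Solomon boundary map sends $\nu\cup\mu$ to
$(\sum\nu_H)\mu-(\sum\mu_H)\nu$. Hence $\lambda\in\Lambda$, and
$Z(\nu)\subseteq\Lambda$ for every non-zero $\nu\in\Lambda$. Since
$M\cong U\times\C^\times$, we have $e(\lambda)=\dim H^1(U,\C_\lambda)$.

Intersecting $R$ with the field generated by the coefficients, we may assume
that $R$ is countable. Let $k$ be an algebraic closure of $R/pR$, let $W$ be
its ring of Witt vectors, and let $K$ be the fraction field of $W$. By
condition \eqref{g1}, there is a local embedding $R\to W$; see
\cite[\S29]{Ma}. The fields $\overline K$ and $\C$ are algebraically closed
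and have the same uncountable transcendence degree over $R$, so we identify
them.

If $l>3$, choose a three-dimensional subspace of $k^l$ on which any set of at
most three reduced forms keeps its rank. Its lifts to $W$ are Zariski dense
in the complex Grassmannian, so one of them is generic for $\A$. Restriction
to this lift preserves good reduction and the rank $2$ flats. By the
Lefschetz--Zariski theorem, it also preserves $\pi_1(U)$. We may therefore
assume that $l=3$.

\subsection{The surface}
Let $\mathcal P$ be the set of intersection points $P$ of $\overline\A$ with
$\lambda_P=0$. By conditions \eqref{g2} and \eqref{g3}, the lines through
such a point meet along a section of $\PP^2_W$, and these sections are
disjoint. Let $\XX$ be the blow-up of $\PP^2_W$ along all of them. It is
smooth and projective over $W$. Let $\DD\subset\XX$ be the union of the strict
transforms $\widetilde H$ and the exceptional divisors $E_P$.

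For $\kappa=k$ or $\C$, write $X_\kappa$ and $U_\kappa$ for the fibers of
$\XX$ and $\XX\setminus\DD$ over $\kappa$. Thus $U_\C=U$. Restriction
identifies $\Pic\XX$ with $\Pic X_\kappa$, compatibly with intersection
numbers. This group is generated by the components of $\DD$.

For $\mu\in\Lambda$, choose integer lifts $\tilde\mu_H$ with sum zero, and put
$f_\mu=\prod f_H^{\tilde\mu_H}$. This is a unit on $\XX\setminus\DD$. Its
Kummer class on $U$ is $\mu$.

\subsection{Classes coming from a fibration}
A \emph{fibration} is a morphism $\pi\colon X_\kappa\to\PP^1$ with
$\pi_*\OO=\OO$. The function field $\kappa(t)$ of its base is then
algebraically closed in $\kappa(X_\kappa)$. Let $\Sigma(\pi)$ be the set of
points $x\in\PP^1$ such that all components of $\pi^*x$ which meet $U_\kappa$
have multiplicity divisible by $p$. The corresponding fibers are called
special. Put
\[
V(\pi)=\bigl\{\mu\in\Lambda\mid f_\mu\in
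\kappa(t)^\times\cdot(\kappa(X_\kappa)^\times)^p\bigr\}.
\]
For a finitely supported function $c\colon\Sigma(\pi)\to\FF_p$ with sum zero,
define $\pi^*c\in\FF_p^\A$ as follows. If $\widetilde H$ occurs with
multiplicity $r_H$ in the fiber over $x\in\Sigma(\pi)$, then
$(\pi^*c)_H=r_Hc_x$. The other coordinates are zero. The next lemma
reconciles our two definitions of $V$.

\begin{lemma}\label{lem:V}
The map $c\mapsto\pi^*c$ is an isomorphism onto $V(\pi)$. In particular,
$|\Sigma(\pi)|=\dim V(\pi)+1$ if $V(\pi)\neq0$. For $\kappa=\C$, the cup
product of any two elements of $V(\pi)$ is zero.
\end{lemma}

\begin{proof}
Modulo $p$-th powers, $\kappa(t)^\times$ is the group of degree zero divisors
on $\PP^1$ with coefficients in $\FF_p$, and it embeds in
$\kappa(X_\kappa)^\times$ modulo $p$-th powers. Since $\Pic U_\kappa=0$, a
rational function equals some $f_\mu$ up to a $p$-th power exactly when its
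divisor on $U_\kappa$ is divisible by $p$. For $g\in\kappa(t)^\times$, this
means that the divisor $c$ of $g$ modulo $p$ is supported on $\Sigma(\pi)$.
Taking orders along the lines gives $\mu=\pi^*c$.

Let $\kappa=\C$. After finitely many fibers are removed from $U$, two given
elements of $V(\pi)$ are pulled back from an affine curve, so their product
vanishes. The kernel of the restriction map on $H^2(U,\FF_p)$ is spanned by
classes of curves in $U$. These are zero, because $\Pic U=0$.
\end{proof}

\section{Resonance in characteristic $p$}\label{sec:charp}

In this section we construct a fibration on the surface $X=X_k$.

\subsection{Logarithmic forms}
For $\mu\in\Lambda$, let $\omega_\mu=df_\mu/f_\mu\in\Omega^1_{k(X)/k}$. Its
residue along $\widetilde H$ is $\mu_H$. Hence linearly independent vectors
give $k$-linearly independent forms. For $0\ne\nu\in\Lambda$, set
\[
\overline Z(\nu)=\{\mu\in\Lambda\mid\omega_\nu\wedge\omega_\mu=0\}.
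\]
Three concurrent lines remain concurrent modulo $p$, so the forms $df_H/f_H$
satisfy the quadratic Orlik--Solomon relations of $\A$. Moreover,
proportionality of non-zero forms is an equivalence relation. Therefore,
\begin{equation}\label{eq:Zbar}
Z(\nu)\subseteq\overline Z(\nu)=\overline Z(\lambda)
\qquad\text{for all non-zero }\nu\in\overline Z(\lambda).
\end{equation}

\subsection{Lifting the Frobenius map}

\begin{lemma}\label{lem:theta}
Let $\mu\in\overline Z(\lambda)$, and write
$\omega_\mu=\varphi\,\omega_\lambda$. There is a rational function $\Theta$
on $X$ such that
\[
d\Theta=(\varphi^p-\varphi)\,\omega_\lambda,\qquad\text{and}\qquad
\Theta\in\OO_{X,x}+\varphi^p\OO_{X,x}\ \text{ for all }x\in X.
\]
\end{lemma}

\begin{proof}
Let $X^\circ$ be the complement in $X$ of the intersection points $Q$ of
$\overline\A$ with $\lambda_Q\ne0$. Along $X^\circ$, the divisor $\DD$ has
simple normal crossings relative to $W$. Each point of $X^\circ$ thus has an
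affine neighborhood in $\XX\otimes W/p^2$, with \'etale coordinates
$x_1,x_2$, on which $f_\lambda$ and $f_\mu$ are units times Laurent monomials
in $x_1,x_2$. On this neighborhood, there is a lifting $\phi$ of the
absolute Frobenius which extends the Frobenius of $W/p^2$ and sends $x_i$ to
$x_i^p$. For $\nu=\lambda,\mu$ we may write
\[
\phi(f_\nu)=f_\nu^{\,p}(1+p\,\theta_\nu),
\]
where $\theta_\nu$ is a regular function modulo $p$. Put
$\Theta=\theta_\mu-\varphi^p\theta_\lambda\in k(X)$.

The map $\phi^*$ on one-forms is divisible by $p$. The quotient induces an
additive endomorphism $\zeta$ of $\Omega^1_{k(X)/k}$ which is $p$-linear,
that is, $\zeta(g\omega)=g^p\zeta(\omega)$. It satisfies
$\zeta(\omega_\nu)=\omega_\nu+d\theta_\nu$. Applying it to
$\omega_\mu=\varphi\,\omega_\lambda$, we find
\[
\omega_\mu+d\theta_\mu=\varphi^p(\omega_\lambda+d\theta_\lambda).
\]
This is the asserted formula for $d\Theta$.

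At the generic point, any other lifting has the form $\phi+p\,\xi\circ d$,
with $\xi\colon\Omega^1_{k(X)/k}\to k(X)$ a $p$-linear map. This change adds
$\xi(\omega_\nu)$ to $\theta_\nu$. Since
$\xi(\omega_\mu)=\varphi^p\xi(\omega_\lambda)$, the function $\Theta$ is the
same for all liftings. This proves the local assertion on $X^\circ$.

Finally, let $Q\in X\setminus X^\circ$, and let $\epsilon$ be the Euler vector
field of an affine chart centered at $Q$. The function $\omega_\nu(\epsilon)$
is regular at $Q$, with value $\nu_Q$. As $\lambda_Q\ne0$, the function
$\varphi=\omega_\mu(\epsilon)/\omega_\lambda(\epsilon)$ is regular at $Q$. So
$\Theta$ is regular on a punctured neighborhood of $Q$, and hence at $Q$.
\end{proof}

\subsection{The fibration}
We need a vanishing lemma of Ramanujam \cite{Ram}. We recall its proof, which
is valid in any characteristic.

\begin{lemma}\label{lem:ram}
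If $G$ is an effective nef divisor on $X$ with $G^2>0$, then
$H^1(X,\OO(-G))=0$.
\end{lemma}

\begin{proof}
Since $H^1(X,\OO)=0$, it suffices to show that $H^0(\OO_G)=k$. Otherwise,
there is a non-zero section $s$ of $\OO_G$ which vanishes on some reduced
component. Let $G_1$ be a maximal subdivisor on which $s$ vanishes, and put
$G_2=G-G_1$. Both are non-zero. As a section of $\OO_{G_2}(-G_1)$, the element
$s$ is non-zero on every reduced component of $G_2$. Hence
$c=-G_1\cdot G_2\ge0$. The Gram determinant of $G_1,G_2$ is
\[
(G\cdot G_1+c)(G\cdot G_2+c)-c^2\ge0.
\]
By the Hodge index theorem, $G_1$ and $G_2$ are numerically proportional.
They are then positive multiples of $G$, which contradicts $c\ge0$.
\end{proof}

\begin{prop}\label{prop:charp}
There is a fibration $\pi\colon X\to\PP^1$ with
$V(\pi)=\overline Z(\lambda)$.
\end{prop}

\begin{proof}
Complete $\lambda$ to a basis $\lambda,\mu_1,\dots,\mu_r$ of
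$\overline Z(\lambda)$. By \eqref{eq:Zbar}, $r\ge1$. The functions
$\varphi_i=\omega_{\mu_i}/\omega_\lambda$ are not constant. Let $\Theta_i$ be
the functions given by Lemma \ref{lem:theta}, and let $G$ be the smallest
effective divisor which bounds the poles of all the $\varphi_i$. For general
$c_1,\dots,c_r\in k$, put
\[
\varphi=\sum c_i\varphi_i,\qquad \Theta=\sum c_i^p\Theta_i,\qquad
\psi=\sum c_i^p(\varphi_i^p-\varphi_i).
\]
Then $G$ is the polar divisor of $\varphi$, and
$d\Theta=\psi\,\omega_\lambda\ne0$. Also,
$\Theta\in\OO_{X,x}+\varphi^p\OO_{X,x}$ for all $x$.

Write $\varphi=a/b$, with $a,b$ sections of $\OO(G)$. They have finitely many
common zeros, so $G$ is nef. The Koszul complex of $a^p,b^p$ gives an exact
sequence
\[
0\longrightarrow\OO(-pG)\longrightarrow\OO^{\oplus2}\longrightarrow
a^p\OO+b^p\OO\longrightarrow0,
\]
and $b^p\Theta$ is a global section of the last sheaf. If $a$ and $b$ had a
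common zero, we would have $G^2>0$. By Lemma \ref{lem:ram}, $b^p\Theta$ would
then be a linear combination of $a^p$ and $b^p$ with constant coefficients.
This would force $d\Theta=0$, a contradiction.

So $\varphi\colon X\to\PP^1$ is a morphism. The base of its Stein
factorization $\pi$ is rational, by L\"uroth's theorem; let $k(t)$ be its
function field. The divisor $G$ is pulled back from this base. Therefore the
$\varphi_i$ and $\Theta$, whose poles are bounded by $pG$, belong to $k(t)$.
It follows that $dt\neq0$ on $X$, that $\omega_\lambda=d\Theta/\psi$ lies in
$k(t)\,dt$, and that the same is true of $\omega_\mu$ for all
$\mu\in\overline Z(\lambda)$.

A closed one-form is a logarithmic derivative if and only if it is fixed by
the Cartier operator, and this operator commutes with the inclusion
$k(t)\subset k(X)$. Hence $\omega_\mu=dg/g$ for some $g\in k(t)^\times$. Then
$d(f_\mu/g)=0$, so $f_\mu/g$ is a $p$-th power and $\mu\in V(\pi)$.
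Conversely, if $\mu\in V(\pi)$, then $\omega_\mu$ is a multiple of $dt$, and
so $\mu\in\overline Z(\lambda)$.
\end{proof}

\section{Return to characteristic zero}\label{sec:lift}

In this section we prove Theorem \ref{thm:b}. Let $\pi$ be the fibration from
Proposition \ref{prop:charp}, and let $\LL\in\Pic\XX$ be the extension of
$\pi^*\OO(1)$. By Lemma \ref{lem:V}, $|\Sigma(\pi)|\ge3$. Fix distinct points
$x_1,x_2,x_3\in\Sigma(\pi)$, and put
\begin{equation}\label{eq:nu}
\nu=\pi^*(x_1+x_2-2x_3)\in V(\pi)\setminus\{0\}.
\end{equation}
Let $t$ be the coordinate on $\PP^1$ which takes the values $1,-1,\infty$ at
these points. Let $\Gamma\subset X_k$ be the fiber over $t=0$, the critical
point of $1-t^2$.

\subsection{An equation modulo $p^2$}

\begin{lemma}\label{lem:psquare}
There is a unit $f$ on $\XX\setminus\DD$ with Kummer class $\nu$ on $U$, for
which the following holds. The fiber $\Gamma$ is covered by open sets
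$V\subset\XX$, carrying regular functions $t_V$ which lift $t$ and rational
functions $h_V$, such that
\[
f/h_V^p\in1-t_V^2+p^2\OO(V).
\]
On overlaps, $t_V-t_{V'}\in p^2\OO(V\cap V')$ and
$h_V/h_{V'}\in1+p\,\OO(V\cap V')$.
\end{lemma}

\begin{proof}
For $i=1,2,3$, write $\pi^*x_i=B_i+pA_i$, with $B_i,A_i$ effective and $B_i$
supported on the boundary. The divisor $B_i$ extends to a divisor on $\XX$
supported on $\DD$, which we denote by the same letter. Let $b_i$ be the
tautological section of $\OO_\XX(B_i)$. Let $\NN_i\in\Pic\XX$ extend the line
bundle $\OO(A_i)$, and let $a_i$ be the tautological section of the latter,
on $X_k$. Choose isomorphisms $\OO_\XX(B_i)\otimes\NN_i^{p}\cong\LL$.

The section $a_i$ has local lifts $\tilde a_i$. Modulo $p^2$, the section
$s_i=b_i\tilde a_i^{\,p}$ does not depend on the lift. So $s_1,s_2,s_3$ define
global sections of $\LL$ on $\XX\otimes W/p^2$. The reductions of any two of
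them form a basis of $H^0(X_k,\LL)$. The exact sequence
\[
0\longrightarrow H^0(X_k,\LL)\overset{p}{\longrightarrow}
H^0(\XX\otimes W/p^2,\LL)\longrightarrow H^0(X_k,\LL)
\]
shows that $s_3$ is a linear combination of $s_1$ and $s_2$ over $W/p^2$,
necessarily with unit coefficients. Rescaling the isomorphisms, we obtain
\begin{equation}\label{eq:rel}
s_1+s_2\equiv2s_3\pmod{p^2}.
\end{equation}

Let $m$ be a generator of $\NN_1\otimes\NN_2\otimes\NN_3^{-2}$ over
$\XX\setminus\DD$, and put $f=b_1b_2b_3^{-2}m^p$. This is a unit on
$\XX\setminus\DD$, whose order along $\widetilde H$ is congruent to $\nu_H$
modulo $p$. Cover $\Gamma$ by open sets $V$ on which lifts $\tilde a_i$ exist
and the $s_i$ are nowhere zero. On $V$, put
\[
t_V=\frac{s_2-s_1}{2s_3},\qquad
h_V=\frac{m\,\tilde a_3^{\,2}}{\tilde a_1\tilde a_2}.
\]
Then $f/h_V^p=s_1s_2/s_3^2$. By \eqref{eq:rel}, $t_V$ lifts $t$, and
$s_1s_2/s_3^2\equiv1-t_V^2$ modulo $p^2$. The assertions on overlaps hold
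because the $s_i$ are well defined modulo $p^2$, and the $\tilde a_i$ modulo
$p$.
\end{proof}

\subsection{The cyclic cover}
Let $Y$ be the normalization of $X_\C$ in the field $\C(X_\C)(y)$, where
$y^p=f$. Let $\widetilde Y\to Y$ be a projective resolution of singularities.

\begin{prop}\label{prop:class}
There is a non-zero class $v\in H^1(\widetilde Y,\Q)$ with
$v\cup c_1(\LL)=0$.
\end{prop}

\begin{proof}
Let $K'$ be a finite extension of $K$ containing elements $\varpi$ and $\tau$
with $\varpi^{p-1}=-p$ and $\tau^2=-\varpi^p$. Let $W'$ be its ring of
integers, with maximal ideal $\mm$ and residue field $k$. Since $p\ge3$,
\begin{equation}\label{eq:small}
p/\varpi,\quad p^2/\tau,\quad p^2/\varpi^p\quad\text{all lie in }\mm.
\end{equation}
The polynomial $\bigl((1+\varpi z)^p-1\bigr)/\varpi^p$ is monic, has
coefficients in $W'$, and reduces to $z^p-z$ modulo $\mm$.

\smallskip
\emph{Step 1: a model of $Y$.} By Lemma \ref{lem:psquare} and
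\eqref{eq:small}, the ideals $(t_V,\tau)$ glue to the ideal of a closed
subscheme of $\XX\otimes W'$ supported on $\Gamma$. Let $\XX'$ be its
blow-up. Over $V$, the function $w_V=t_V/\tau$ defines a morphism from $\XX'$
to $\PP^1_{W'}$. We have $w_V-w_{V'}\in\mm\,\OO(V\cap V')$, so these morphisms
agree on the closed fiber $\XX'_k$. There, they take the constant value
$\infty$ away from the preimage of $\Gamma$. Extending by this value, we
obtain a morphism
\[
w\colon\XX'_k\longrightarrow\PP^1_k.
\]
It is surjective: $t_V,\tau$ is a regular sequence, so the fiber of the
blow-up over a point of $\Gamma$ is a line with coordinate $w$.

Let $\YY$ be the normalization of $\XX'$ in the extension given by $y^p=f$.
It is finite over $\XX'$, and hence proper over $W'$. Its geometric generic
fiber is $Y$, which is irreducible because $\nu\neq0$. Let $S$ be the reduced
closed fiber of $\YY$. We regard $w$ and $\pi$ as morphisms on $S$.

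\smallskip
\emph{Step 2: an Artin--Schreier curve.} Put $z_V=(y/h_V-1)/\varpi$. By Lemma
\ref{lem:psquare},
\[
\frac{(1+\varpi z_V)^p-1}{\varpi^p}=w_V^2+\frac{p^2}{\varpi^p}\,r_V,
\qquad r_V\in\OO(V).
\]
Since $\YY$ is normal, $z_V$ is regular on the open set over $V$ where $w_V$
is regular. By \eqref{eq:small}, its restriction to $S$ satisfies
$z_V^p-z_V=w^2$. On overlaps, $1+\varpi z_V$ and $1+\varpi z_{V'}$ differ by a
factor in $1+p\,\OO(V\cap V')$. So $z_V=z_{V'}$ on $S$, again by
\eqref{eq:small}. We thus obtain a morphism from
$S\setminus w^{-1}(\infty)$ to the affine curve $z^p-z=w^2$.

Let $C$ be the smooth completion of this curve. It has genus $(p-1)/2>0$, and
a single point $\infty$ over $w=\infty$. Inside $S\times_{\PP^1}C$, the fiber
product with respect to $w$, let $T$ be the union of the graph of our
morphism and the fiber over $w=\infty$. This is a closed subset, which we
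give the reduced structure. The projection $T\to S$ is finite and bijective
on $k$-points. It is therefore a universal homeomorphism, and induces an
isomorphism in \'etale cohomology.

The other projection $q\colon T\to C$ is surjective, since $w$ is. So
$q^*\colon H^1(C,\Q_2)\to H^1(T,\Q_2)$ is injective, as one sees by pulling
back to a smooth projective curve which maps to $T$ and dominates $C$. Let
$v_0$ be a non-zero class in the image of $q^*$. The morphism
$(\pi,q)\colon T\to\PP^1\times C$ factors through the curve
\[
(\{0\}\times C)\cup(\PP^1\times\{\infty\}).
\]
Both $v_0$ and $c_1(\LL)$ are pulled back from this curve, which has no
cohomology in degree $3$. Hence $v_0\cup c_1(\LL)=0$.

\smallskip
\emph{Step 3: the generic fiber.} By proper base change,
$H^*(\YY,\Q_2)=H^*(S,\Q_2)=H^*(T,\Q_2)$. So $v_0$ is a non-zero continuous
homomorphism $\pi_1(\YY)\to\Q_2$, and $v_0\cup c_1(\LL)=0$ on $\YY$. As $\YY$
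is normal, $\pi_1(\YY_{K'})$ surjects onto $\pi_1(\YY)$.

Suppose that $v_0$ vanishes on $Y$. Then its restriction to
$\pi_1(\YY_{K'})$ comes from a non-zero homomorphism
$\Gal(\overline K/K')\to\Q_2$. Choose a point of $\YY_{K'}$ over a finite
extension $K''$. By properness, it extends to the ring of integers of $K''$,
whose spectrum is simply connected. Our homomorphism therefore vanishes on
the finite index subgroup $\Gal(\overline K/K'')$. This is impossible, since
$\Q_2$ is torsion-free.

So $v_0$ is non-zero on $Y$. As $Y$ is normal, it is non-zero on
$\widetilde Y$ as well. By the comparison theorem, multiplication by
$c_1(\LL)$ on $H^1(\widetilde Y,\Q)$ has a non-zero kernel.
\end{proof}

\subsection{The complex pencil}

\begin{prop}\label{prop:complex}
There is a fibration $\Pi\colon X_\C\to\PP^1$ which contracts exactly the
irreducible curves on which $\LL$ has degree zero. Moreover, $\nu\in V(\Pi)$
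and $\dim V(\Pi)\ge2$.
\end{prop}

\begin{proof}
Let $N\subseteq H^1(\widetilde Y,\Q)$ be the kernel of multiplication by
$L=c_1(\LL)$. It is a sub-Hodge structure, and $N\ne0$ by Proposition
\ref{prop:class}. Let $\alpha\in N\otimes\C$ be a non-zero holomorphic form.
The real $(1,1)$-classes $[\sqrt{-1}\,\alpha\wedge\bar\alpha]$ and $L$ are
non-zero and orthogonal, and both have square zero. By the Hodge index
theorem, they are proportional. For two such forms, it follows that
$\int\alpha\wedge\alpha'\wedge\bar\alpha\wedge\bar\alpha'=0$, and so
$\alpha\wedge\alpha'=0$.

Consequently, the image of $\widetilde Y$ in the quotient of its Albanese
variety defined by $N$ is a curve. Stein factorization gives a morphism
$\widetilde Y\to C'$ with connected fibers, onto a smooth curve of positive
genus. It contracts an irreducible curve exactly when all the forms $\alpha$
vanish on that curve, that is, when $\LL$ has degree zero on it. Hence it
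descends to $Y$, and the deck group $\Z/p\Z$ acts compatibly on $C'$.

Passing to quotients, we obtain a morphism $\Pi$ with connected fibers from
$X_\C$ to $C'/(\Z/p\Z)$. This curve is $\PP^1$, since $X_\C$ is rational. So
$C'\to\PP^1$ is a cyclic cover of degree $p$, and it has at least three branch
points because $C'$ has positive genus. Write it as $y_0^p=g$, where
$g\in\C(\PP^1)$ and $y_0$ transforms under the deck group like $y$. Then
$y/y_0\in\C(X_\C)$ and $f=g\cdot(y/y_0)^p$. Thus $\nu\in V(\Pi)$, and all
branch points lie in $\Sigma(\Pi)$. By Lemma \ref{lem:V}, $\dim V(\Pi)\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:b}}
The fibration $\Pi$ is determined by $\LL$, so it does not depend on the
choice of $x_1,x_2,x_3$. The cup product vanishes on $V(\Pi)$, which contains
$\nu$. By \eqref{eq:Zbar} and Proposition \ref{prop:charp},
\[
V(\Pi)\subseteq Z(\nu)\subseteq\overline Z(\lambda)=V(\pi).
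\]
If $|\Sigma(\pi)|=3$, then $\dim V(\pi)=2$, and these inclusions are
equalities. If $|\Sigma(\pi)|\ge4$, the classes \eqref{eq:nu} span $V(\pi)$,
because
\[
(x_1+x_2-2x_3)-(x_4+x_2-2x_3)=x_1-x_4.
\]
All of them lie in $V(\Pi)$, so again $V(\Pi)=V(\pi)$. In particular,
$\lambda\in V(\Pi)$. Hence
$V(\Pi)\subseteq Z(\lambda)\subseteq\overline Z(\lambda)$, and we conclude that
\begin{equation}\label{eq:all}
Z(\lambda)=V(\Pi)=V(\pi).
\end{equation}
By Lemma \ref{lem:V}, both $\pi$ and $\Pi$ have $\beta(\lambda)+2$ special
fibers. The images in $\PP^2$ of the fibers of $\Pi$ form the required pencil.
\hfill$\Box$

\section{Modular equalities}\label{sec:eq}

We now prove Theorems \ref{thm:c} and \ref{thm:a}, and then discuss examples
and consequences.

\subsection{A base point of small multiplicity}\label{ss:small}
Every arrangement of $n$ non-concurrent lines in the complex projective plane
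satisfies
\begin{equation}\label{eq:hirz}
\sum_{m_P\ge6}m_P^2<n^2.
\end{equation}
This is deduced from Hirzebruch's inequality \cite{Hi} in \cite[\S4]{XYZ}. We
combine it with the Hodge index theorem, following that paper. For
$P\in\mathcal P$, let $d_P$ be the degree of $\pi$ on $E_P$.

\begin{lemma}\label{lem:small}
Assume that $\lambda_H\ne0$ for all $H$. Then there is a point
$P\in\mathcal P$ with
\[
m_P\le5,\qquad 1\le d_P\le m_P-2,\qquad \beta(\lambda)\le m_P-2.
\]
\end{lemma}

\begin{proof}
Since $\lambda\in V(\pi)$, each $\widetilde H$ lies in a special fiber of
$\pi$. The divisor $\sum_H\widetilde H+\sum_{d_P=0}m_PE_P$ is then supported
on fibers, so its square is at most zero. That square equals
$n^2-\sum_{d_P>0}m_P^2$. The points of $\mathcal P$ are flats of $\A$, so
\eqref{eq:hirz} gives a point with $d_P>0$ and $m_P\le5$.

Let $0\neq\mu\in V(\pi)$. The form $\omega_\mu$ lies in $k(t)\,dt$, so it has
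no pole along $E_P$. Hence $\mu_P=0$. The restriction of $\omega_\mu$ to
$E_P\cong\PP^1$ is $\sum_{H\in P}\mu_H\,df_H/f_H$. For $\mu=\lambda$, this
restriction has $m_P$ simple poles, and so $m_P-2$ zeros. In general,
$\omega_\mu=\varphi\,\omega_\lambda$ with $\varphi\in k(t)^\times$, so
$\omega_\mu$ does not restrict to zero. Therefore $V(\pi)$ embeds in the
space of vectors in $\FF_p^{P}$ with sum zero, and
$\beta(\lambda)\le m_P-2$. If $\mu$ is not a multiple of $\lambda$, then
$\varphi$ is not constant. Its degree on $E_P$ is at least $d_P$, and at most
the number $m_P-2$ of zeros of $\omega_\lambda|_{E_P}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:c}}
By \eqref{eq:bound}, we may assume that $\beta(\lambda)>0$, so the
constructions above apply. Take $P$ as in Lemma \ref{lem:small}. Then
$\beta(\lambda)\le3$ and $1\le d_P\le3$. If $p$ divided $d_P$, we would have
$p=3$, $m_P=5$ and $\lambda_P=0$, which is excluded. So $\LL$ is not divisible
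by $p$ in the Picard group.

It follows that each special fiber of $\pi$ contains a boundary component.
Every $E_Q$ meets some $\widetilde H$, and every $\widetilde H$ lies in a
fiber. Hence each special fiber of $\pi$ contains a line $\widetilde H$.

The same is true for $\Pi$. Indeed, for either fibration, every line lies in
a special fiber, with multiplicity $r_H$ prime to $p$. Under the isomorphism
of Lemma \ref{lem:V}, the functional $\mu\mapsto\mu_H$ on $Z(\lambda)$ becomes
$c\mapsto r_Hc_x$. There are at least three special fibers, so the functionals
$c\mapsto c_x$ are pairwise non-proportional. The number of special fibers
containing a line is therefore the number of proportionality classes among
the functionals $\mu\mapsto\mu_H$. By \eqref{eq:all}, this number is the same
for $\pi$ and $\Pi$, and so is the total number of special fibers.

Write $\lambda=\Pi^*c$. We have just seen that $c_x\ne0$ for all
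$x\in\Sigma(\Pi)$. Choose $g\in\C(\PP^1)$ whose divisor modulo $p$ is $c$, and
let $C_g$ be the smooth projective curve $y^p=g$. It is branched at
$\beta(\lambda)+2$ points. Each non-trivial character of the deck group thus
occurs in $H^1(C_g,\C)$ with multiplicity $\beta(\lambda)$. Since
$f_\lambda/g$ is a $p$-th power, the $p$-fold cover $U_\lambda\to U$ defined by
$\lambda$ has a dominant equivariant morphism to $C_g$. This morphism is
injective on $H^1$, and so $e(\lambda)\ge\beta(\lambda)$. The opposite
inequality is \eqref{eq:bound}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:a}}
For $\lambda=\sigma_p$, the sum $\lambda_P$ is the residue of $m_P$ modulo
$p$. So Theorem \ref{thm:c} applies, and gives $e_p(\A)=\beta_p(\A)$. If this
number is positive, the point from Lemma \ref{lem:small} satisfies $p\mid m_P$
and $m_P\le5$. Hence $m_P=p\in\{3,5\}$ and $\beta_p(\A)\le p-2$.
\hfill$\Box$

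\subsection{Examples}

\begin{example}
Let $\A$ be a monomial or full monomial arrangement, $\A(m,m,l)$ or
$\A(m,1,l)$, and let $p\nmid m$. Distinct $m$-th roots of unity remain distinct
modulo a prime above $p$, and such a prime is unramified. So the reduction
preserves all rank $2$ flats. For odd $p$, Theorem \ref{thm:a} recovers the
equality $e_p=\beta_p$ from \cite{MPP}, with no need to construct a multinet.
This includes $\A(m,1,3)$ with $p=3$ and $m\equiv1\pmod3$, which has flats of
multiplicity $m+2$ and is not covered by the criterion of \cite{PS17} quoted
above. The theorem also explains why the value $\beta_3=2$ appears in
\cite{MPP} only when $3\mid m$.
\end{example}

\begin{example}\label{ex:maclane}
The non-zero $3\times3$ minors of the standard forms defining $\A(3,3,3)$ are
all associates of $\sqrt{-3}$ in the ring of Eisenstein integers. In a basis
of the lattice spanned by these forms, they become units. So reduction at the
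ramified prime $\sqrt{-3}$ preserves all flats.

Deleting a line gives the MacLane arrangement, whose resonance modulo $3$ was
found in \cite{MS}. Its lines correspond to the non-zero vectors of
$\FF_3^2$, and its rank $2$ flats to the twelve affine lines. Let $\lambda$ be
the first coordinate function. Recall that $\mu\in Z(\lambda)$ if and only if
$\lambda_H\mu_P=\mu_H\lambda_P$ whenever $H\in P$. Here, this says that $\mu$,
extended by zero at the origin, has sum zero on the eleven affine lines on
which $\lambda$ does not vanish identically. The twelfth sum is then zero as
well. So $Z(\lambda)$ is the plane of linear functions, and the functionals
$\mu\mapsto\mu_H$ fall into four proportionality classes. A pencil with three
special members would allow only three. Hence Theorem \ref{thm:b} fails if
$R$ may be ramified.
\end{example}

\subsection{Realization spaces and the characteristic polynomial}
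One realization with good reduction controls its whole family. For a simple
matroid of rank $3$ on $n$ elements, let $\mathcal R$ be the $\Z$-scheme of
$3\times n$ matrices whose maximal minors are invertible on the bases and
vanish on the other triples.

\begin{prop}
Let $p$ be odd. Assume that $\mathcal R\otimes\Q$ is connected, and that
$\mathcal R$ is smooth over $\Z$ at some point of characteristic $p$. Then
$e_p(\A)=\beta_p(\A)$ for every complex realization $\A$ of the matroid.
\end{prop}

\begin{proof}
By Hensel's lemma, $\mathcal R$ has a point over the Witt vectors of a finite
field of characteristic $p$. Each embedding of this ring in $\C$ gives a
realization with good reduction at $p$. The automorphisms of $\C$ permute the
connected components of $\mathcal R(\C)$ transitively, so every component
contains such a realization. By Randell's isotopy theorem \cite{Ran}, $e_p$ is
constant on each component. Now apply Theorem \ref{thm:a}.
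\end{proof}

In the absence of resonance modulo $2$, we obtain the entire monodromy action
in degree one.

\begin{prop}
Assume that $\beta_2(\A)=0$, as happens when $n$ is odd. For each
$p\in\{3,5\}$, assume that $\beta_p(\A)=0$ or that $\A$ has good reduction at
$p$. Then
\[
\Delta_\A(t)=(t-1)^{n-1}\,\Phi_3(t)^{\beta_3(\A)}\,\Phi_5(t)^{\beta_5(\A)}.
\]
\end{prop}

\begin{proof}
The modular bound of \cite[Theorem 11.3]{PS10} states that
$e_{p^s}(\A)\le\beta_p(\A)$ for all $s\ge1$. It gives $e_2(\A)=e_4(\A)=0$. By
\cite{XYZ}, applied to a generic plane section, $e_d(\A)=0$ for $d\ge6$. The
two remaining exponents are given by \eqref{eq:bound} and Theorem
\ref{thm:a}.
\end{proof}

\end{document}
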